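\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\title[A counterexample to the Baum--Douglas conjecture]
{A Counterexample to the Baum--Douglas Conjecture on Elliptic Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baum and Douglas conjectured that a first-order elliptic differential operator $D$ on a compact manifold $M$ with boundary has an elliptic boundary condition exactly when $\p[D]=0$ in $K_1(\p M)$. Gong obtained the necessity in general and the sufficiency for $\dim M\neq 4,5,6,7$. We show that the conjecture is false. We write down an $8\times 8$ first-order elliptic system on an oriented $6$-manifold for which $[D]=0$, although no zeroth-order pseudo-differential boundary condition gives a Fredholm problem. In dimension $6$ one further obstruction on each boundary component completes the list. It lies in a quotient of $\Z/24$, and in our example it is $12\in\Z/24$.
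\end{abstract}

\maketitle

Throughout, $M$ is a compact oriented smooth manifold with boundary, vector bundles are complex and Hermitian unless they are called real, and $D:C^\infty(M,E_0)\to C^\infty(M,E_1)$ is an elliptic differential operator of order one. We write $H^s$ for Sobolev spaces, $\gamma$ for restriction to $\p M$, and $\pi:S^*\p M\to\p M$ for the cosphere bundle of the boundary. Principal symbols are formed by the rule $\p_j\mapsto i\xi_j$. The direct sum of $k$ copies of a bundle or representation $F$ is written $kF$.

It has been known since the work of Atiyah and Bott \cite{AB} that topology can prevent $D$ from having an elliptic boundary condition, and one would like to know every obstruction of this kind. Baum, Douglas, and Taylor \cite{BDT} attach to $D$ a relative $K$-homology class $[D]\in K_0(M,\p M)$, whose boundary $\p[D]\in K_1(\p M)$ is such an obstruction. A conjecture of Baum and Douglas \cite{BD} asserts that there is no other. We state it in the form used by Gong \cite{Gong}.

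\begin{conj}
The class $\p[D]$ is zero precisely when one can find a bundle $E_2$ on $\p M$ and a zeroth-order pseudo-differential operator $B$ on $\p M$, from $E_0|_{\p M}$ to $E_2$, for which $\Gamma=B\circ\gamma$ makes
\begin{equation}\label{bvp}
\begin{pmatrix}D\\ \Gamma\end{pmatrix}:\ H^1(M,E_0)\longrightarrow H^0(M,E_1)\oplus H^{1/2}(\p M,E_2)
\end{equation}
a Fredholm operator.
\end{conj}

\begin{rem}\label{rem1}
Near $\p M$ the operator $D$ is $\p_t+A_t$ followed by a bundle isomorphism, where $t$ is an inward normal coordinate and $A_t$ is tangential. Let $a$ be the principal symbol of $A_0$. The generalized eigenspaces of $a$ for the eigenvalues with positive real part add up to a bundle $V_+$ over $S^*\p M$. An \emph{elliptic} (Shapiro--Lopatinskii) boundary condition is an operator $B$ whose principal symbol maps $V_+$ isomorphically onto $\pi^*E_2$. It makes \eqref{bvp} Fredholm \cite[Chapter XX]{Hor}. Thus
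\begin{equation}\label{SL}
D\text{ has an elliptic boundary condition}\iff V_+\cong\pi^*E_2\text{ for some }E_2.
\end{equation}
On the other hand, by \cite[Lemma 1]{Gong},
\begin{equation}\label{stable}
\p[D]=0\iff [V_+]\in\pi^*K^0(\p M).
\end{equation}
Our counterexample uses only an easy case of \eqref{stable}: if $V_+$ is stably trivial, then $\p[D]=0$. Indeed, $\p[D]$ is represented by the Calder\'on projection \cite[\S4]{BDT}, whose symbol has range $V_+$, and quantizing a stable trivialization of $V_+$ gives an equivalence with a trivial cycle.
\end{rem}

\begin{rem}\label{rem2}
In \cite{BD} the boundary operator has the form $\Gamma=\gamma\circ B$, with $B$ a zeroth-order pseudo-differential operator on a neighborhood of $M$. As in \cite{Gong}, we require such a $B$ to have the transmission property \cite{Bou}, so that it acts on $H^1(M,E_0)$. This version allows more boundary operators than the one above. Our counterexample applies to both.
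\end{rem}

The closest earlier work is that of Gong \cite{Gong}. He showed that the Fredholm property implies $\p[D]=0$. He obtained the converse for $\dim M\ne4,5,6,7$, and in every dimension after adding to $D$ an operator of class zero. Later papers treat the stable homotopy classification of boundary problems \cite{SSS}, realizations of operators of any order \cite{BGS}, and the $K$-cycles defined by such operators and their boundary conditions \cite{Fries,EL}. To our knowledge, no counterexample has been given.

In this paper we disprove the conjecture. By \eqref{SL} and \eqref{stable}, what is needed is a bundle $V_+$ which comes from $\p M$ stably but not actually. The difficulty is that $V_+$ must be the positive spectral bundle of a symbol which is \emph{linear} in $\xi$. Our results are as follows.

\begin{thm}\label{main}
There are a closed oriented $5$-manifold $Y$, the quotient of $S^2\times S^3$ by a free involution, and a formally self-adjoint first-order elliptic differential operator $A$ on $C^\infty(Y,\C^8)$, such that the elliptic operator
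$$D=\p_t+A\qquad\text{on }M=Y\times[0,1]$$
has the following properties.

{\rm(i)} $[D]=0$ in $K_0(M,\p M)$, and hence $\p[D]=0$.

{\rm(ii)} The operator \eqref{bvp} is not Fredholm for any $E_2$ and any $\Gamma$ of the form $B\circ\gamma$ or $\gamma\circ B$. In particular, $D$ has no elliptic boundary condition.
\end{thm}

\begin{thm}\label{second}
Let $M$ be connected of dimension $6$ with nonempty boundary, and suppose that $\p[D]=0$. If $E_0$ does not have rank $8$, then $D$ has an elliptic boundary condition. If $E_0$ has rank $8$, the principal symbol determines, for each component $Y$ of $\p M$, a divisor $m_Y$ of $24$ and an element $\theta_Y(D)\in\Z/m_Y$, and $D$ has an elliptic boundary condition if and only if all $\theta_Y(D)$ vanish. For the operator of Theorem~{\rm\ref{main}}, $m_Y=24$ and $\theta_Y(D)=12$ on both components.
\end{thm}

The definition of $\theta_Y$ is classical obstruction theory, resting on Bott's computation $\pi_8(U(4))=\Z/24$ \cite{Bott}. The new point is that a differential operator can have $\theta_Y\neq0$. We make no assertion about dimensions $4$, $5$, $7$, or about whether a counterexample can have connected boundary.

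The proof of Theorem~\ref{main} starts from the matrix of angular momentum for spin $3/2$. We replace its off-diagonal entries by quaternions and reverse the orientation of the middle one. The result is a linear elliptic symbol on $\R^5$ with a symmetry of order two. Its positive bundle over $S^4$ is trivial, but not equivariantly trivial. We then place this symbol on a $5$-manifold chosen so that the discrepancy disappears in $K$-theory and survives as a parity. The choice of $Y$ was suggested by the $5$-manifolds with fundamental group $\Z/2$ studied in \cite{HS,Su}, and the parity argument is an elementary form of the $\R/\Z$-valued invariant of flat bundles in \cite{APS}. Neither the classification of those manifolds nor that invariant is needed below.

We first recall some standard facts about the Chern character (see \cite{AH}). Let $P$ be a closed oriented manifold of dimension $2n-1$. An automorphism $\alpha$ of a vector bundle over $P$ defines $[\alpha]\in K^{-1}(P)$, and we put
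$$\deg\alpha=\langle\ch[\alpha],[P]\rangle\in\mathbb Q .$$
\begin{itemize}
\item[(D1)] The degree is additive under composition and direct sum, and is invariant under conjugation. It is doubled by passing to a double covering. It is zero if $\alpha$ is pulled back from a manifold of smaller dimension.
\item[(D2)] If $F$ is a bundle over a closed oriented even-dimensional manifold $P'$, then on $P\times P'$ we have $\deg(\alpha\otimes1_F)=\deg\alpha\cdot\langle\ch F,[P']\rangle$.
\item[(D3)] For a map $\alpha:P\to GL_k(\C)$ we have
$$(n-1)!\,\deg\alpha=\pm\langle\alpha^*x_{2n-1},[P]\rangle,$$
where $x_{2n-1}\in H^{2n-1}(GL_k(\C);\Z)$ is the cohomology suspension of $c_n$. This holds because $\ch_n=\pm c_n/(n-1)!$ on a suspension. In particular, $\deg\alpha=0$ if $k<n$.
\item[(D4)] If $P$ is stably parallelizable, then $\deg\alpha\in\Z$. For spheres this is Bott's integrality theorem, and every integer occurs. The general case follows by pulling back along the Pontryagin--Thom map $S^{2n-1+j}\to S^j\wedge P_+$, which has degree one.
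\end{itemize}

We now define the symbol. Let $G=\{1,g\}$ be the group of order two. We write $\C$ and $\R$ for trivial representations, and $L$ for the complex line on which $g$ acts as $-1$. A representation also denotes the corresponding product bundle over any $G$-space. Put
$$R=\C\oplus L,\qquad W=\C\oplus L\oplus\R,$$
where $W$ is regarded as a real representation of dimension $5$. Thus $g$ sends $\xi=(z,w,s)\in W$ to $(z,-w,s)$. Define endomorphisms of $R$ by
$$p(z,w)=\begin{pmatrix}z&-\bar w\\ w&\bar z\end{pmatrix},\qquad
q(z,w)=p(z,\bar w)=\begin{pmatrix}z&-w\\ \bar w&\bar z\end{pmatrix}.$$
Both are equivariant, since conjugation by $\diag(1,-1)$ changes the sign of $w$. Our symbol is the following endomorphism of $4R=\C^4\otimes R$:
\begin{equation}\label{symbol}
a(\xi)=\begin{pmatrix}
3s&\sqrt3\,p^*&0&0\\
\sqrt3\,p&s&2q^*&0\\
0&2q&-s&\sqrt3\,p^*\\
0&0&\sqrt3\,p&-3s
\end{pmatrix}.
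\end{equation}
It is Hermitian, equivariant, and real-linear in $\xi$.

Let $S^4$ be the unit sphere of $W$, and let $S^3$ be the equator $s=0$. For an equivariant map $\phi:S^3\to U(R)$, let $R_\phi$ be the $G$-bundle over $S^4$ obtained by gluing the product bundle $R$ over $\{s\ge0\}$ to the one over $\{s\le0\}$ by means of $\phi$. The usual homotopy from $\diag(\phi,\psi)$ to $\diag(\phi\psi,1)$ uses rotations of $R\oplus R$ which commute with $G$. Hence
\begin{equation}\label{rot}
R_\phi\oplus R_\psi\cong R_{\phi\psi}\oplus R
\end{equation}
as $G$-bundles. On $S^3$ the maps $p$ and $q$ take values in $SU(2)$. We put $S=R_p$ and $S'=R_{p^*}$. Since $p:S^3\to SU(2)$ is a diffeomorphism,
\begin{equation}\label{SS}
S\oplus S'\cong2R,\qquad \langle\ch S',[S^4]\rangle=\pm1 .
\end{equation}

The proof of Theorem~\ref{main} rests on three lemmas.

\begin{lem}\label{lem1}
The eigenvalues of $a(\xi)$ are $\pm|\xi|$ and $\pm3|\xi|$, each with multiplicity two. Let $V$ be the rank $4$ bundle over $S^4$ spanned by the positive eigenspaces. Then there are isomorphisms of $G$-bundles
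\begin{equation}\label{V}
V\cong2R_{pq},\qquad V\oplus2R\cong(2\C\otimes S)\oplus(2L\otimes S').
\end{equation}
If the action of $G$ is forgotten, $V$ is trivial.
\end{lem}

\begin{proof}
Write $(z,w)=rx$ with $r\ge0$ and $x\in S^3$. Let $U(x)$ be the unitary block matrix $\diag(1,p,qp,pqp)$ evaluated at $x$. Then
$$a(\xi)=U(x)\,\bigl(J(r,s)\otimes1_R\bigr)\,U(x)^{-1},\qquad
J(r,s)=\begin{pmatrix}
3s&\sqrt3\,r&0&0\\
\sqrt3\,r&s&2r&0\\
0&2r&-s&\sqrt3\,r\\
0&0&\sqrt3\,r&-3s
\end{pmatrix}.$$
The characteristic polynomial of $J(r,s)$ is
$$\lambda^4-10(r^2+s^2)\lambda^2+9(r^2+s^2)^2=(\lambda^2-|\xi|^2)(\lambda^2-9|\xi|^2).$$
This gives the first assertion.

Along the half circle $r^2+s^2=1$, $r\geq0$, choose continuous real unit eigenvectors $v_3,v_1$ of $J$ for the eigenvalues $3,1$, equal to the standard basis vectors $e_1,e_2$ at $s=1$. At $s=-1$ they equal $\pm e_4,\pm e_3$. Away from the two poles, the map
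$$\Phi_j(\xi):R\to4R,\qquad \rho\mapsto U(x)(v_j\otimes\rho),$$
is an equivariant isometric trivialization of the eigenbundle for the eigenvalue $j$. From the form of $U$, the trivializations $\Phi_3$ and $\Phi_1\,p(x)^{-1}$ extend continuously over the pole $s=1$. Likewise $\Phi_3\,(pqp)(x)^{-1}$ and $\Phi_1\,(qp)(x)^{-1}$ extend over $s=-1$. The two eigenbundles are therefore $R_{pqp}$ and $R_q$. By \eqref{rot},
$$V\cong R_{pqp}\oplus R_q\cong R_{pqpq}\oplus R\cong2R_{pq},
\qquad V\oplus2R\cong2R_p\oplus2R_q .$$
The matrix $\kappa=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$ is a $G$-isomorphism $L\otimes R\to R$, and $\kappa p^*\kappa^{-1}=q$. So $R_q\cong L\otimes S'$, which proves \eqref{V}.

Finally, $q$ is $p$ composed with a reflection of $S^3$. Hence $p$ and $q$ represent opposite elements of $\pi_3(SU(2))$, and their pointwise product $pq$ is null-homotopic.
\end{proof}

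\begin{lem}\label{lem2}
There is a free smooth action of $G$ on a manifold $Z$ diffeomorphic to $S^2\times S^3$ with the following properties.

{\rm(i)} $TZ\cong Z\times W$ as real $G$-bundles.

{\rm(ii)} For some $l$ there is an isomorphism of $G$-bundles over $Z$,
$$f:2L\oplus l\C\longrightarrow(l+2)\C,$$
which has degree $\pm1$ when regarded as a map $Z\to GL_{l+2}(\C)$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the unit sphere of $L\oplus\R$, on which $g$ acts as a half turn. Let $T$ be its tangent bundle, a Hermitian line bundle on which $g$ acts by the differential $g_*$. Let $T'=L\otimes T$. This is the same line bundle with the action $-g_*$. The normal vector of $\Sigma$ gives an isomorphism of real $G$-bundles
\begin{equation}\label{normal}
T\oplus\R\cong L\oplus\R .
\end{equation}
Let $Z$ be the unit sphere bundle of $L\oplus T$. By \eqref{normal} it is diffeomorphic to $S^2\times S^3$. The action $g(u,v)=(-u,g_*v)$ is free, because $g_*=-1$ over the two fixed points of $\Sigma$. We use the same letters for bundles on $\Sigma$ and their pullbacks to $Z$.

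For $u\in\C$ and $v\in T_x$ define an endomorphism of $\C\oplus T_x$ by
$$k(u,v)(\lambda,h)=\bigl(u\lambda-\langle h,v\rangle,\ \lambda v+\bar uh\bigr),$$
where the inner product is linear in $h$. In a unit frame of $T_x$ this is the matrix $p(u,v)$, so it is unitary when $|u|^2+|v|^2=1$. If $k(u,v)(\lambda,h)=(\lambda',h')$, then
\begin{align*}
k(-u,g_*v)(\lambda,-g_*h)&=(-\lambda',g_*h'),\\
k(-u,-g_*v)(-\lambda,-g_*h)&=(\lambda',g_*h').
\end{align*}
By the first identity, evaluating $k$ at the point $(u,v)\in Z$ gives a $G$-isomorphism
$$k_1:\C\oplus T'\longrightarrow L\oplus T\qquad\text{over }Z.$$
Let $\eta:\Sigma\to\R$ be the real part of the $L$-coordinate. Then $\eta\circ g=-\eta$ and $\eta^2+|\nabla\eta|^2=1$. By the second identity, $k(\eta,\nabla\eta)$ is a $G$-isomorphism
$$k_0:L\oplus T'\longrightarrow\C\oplus T\qquad\text{over }\Sigma .$$

The map $k_1$ sends $(1,0)$ to the position vector $(u,v)$. It therefore identifies $i\R\oplus T'$ with the vertical tangent bundle of $Z\to\Sigma$. Using \eqref{normal}, then $k_0$, then \eqref{normal} again, we obtain
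$$TZ\cong T\oplus\R\oplus T'\cong L\oplus T'\oplus\R\cong\C\oplus T\oplus\R\cong\C\oplus L\oplus\R=W .$$
This is (i).

For (ii), let $f_0$ be the composite $G$-isomorphism
$$L\oplus L\oplus T'\xrightarrow{\,1\oplus k_0\,}L\oplus\C\oplus T\longrightarrow\C\oplus L\oplus T\xrightarrow{\,1\oplus k_1^{-1}\,}\C\oplus\C\oplus T',$$
in which the middle map interchanges the first two summands. Since the action on $Z$ is free, $T'$ comes from a bundle on $Z/G$. So there is a $G$-bundle $T''$ over $Z$ with $T'\oplus T''\cong l\C$. Put $f=f_0\oplus1_{T''}$.

Now forget the action. The three factors of $f_0$ become automorphisms of $2\C\oplus T$, and the first two are pulled back from $\Sigma$. Hence $\deg f=-\deg k_1$. Put $N=\C\oplus T$, so that $\Lambda^2N=T$. Then $k(u,v):\Lambda^0N\oplus\Lambda^2N\to\Lambda^1N$ is exterior multiplication by $(u,v)$ plus its adjoint. Thus the coboundary of $[k_1]$, for the pair consisting of the disc bundle of $N$ and its boundary $Z$, is up to sign the $K$-theory Thom class of $N$. Its Chern character is
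$$\pm\,\omega\,\frac{e^{c}-1}{c}=\pm\,\omega\Bigl(1+\frac c2\Bigr),\qquad c=c_1(T),$$
where $\omega$ is the cohomology Thom class. The Chern character commutes with the coboundary, so $\deg k_1=\pm\frac12\langle c,[\Sigma]\rangle=\pm1$.
\end{proof}

Put $Y=Z/G$. For a representation $F$ of $G$ write $F_Y=(Z\times F)/G$. Lemma~\ref{lem2}(i) identifies $TY$ with $W_Y$. This gives $Y$ a metric, and also an orientation, since $g$ has determinant $1$ on $W$. The cosphere bundle of $Y$ is then
$$\pi:X=(Z\times S^4)/G\longrightarrow Y,$$
and $V$ descends to a rank $4$ bundle $V_X=(Z\times V)/G$ over the $9$-manifold $X$.

\begin{lem}\label{lem3}
The manifold $X$ is stably parallelizable. The bundle $V_X$ is stably trivial, but it is not isomorphic to the pullback of any bundle on $Y$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem2}(ii), $2L_Y$ is stably trivial. Hence so are $2R_Y$ and $2W_Y$. Since $TX\oplus\R\cong\pi^*(TY\oplus T^*Y)\cong\pi^*(2W_Y)$, the first assertion follows.

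Bundles over $X$ are the same as $G$-bundles over $\widetilde X=Z\times S^4$, and we work with the latter. By \eqref{SS} and \eqref{V} there are $G$-isomorphisms over $S^4$
\begin{align*}
\mu&:V\oplus(2l+2)R\longrightarrow\bigl((l+2)\C\otimes S\bigr)\oplus\bigl((2L\oplus l\C)\otimes S'\bigr),\\
\nu&:\bigl((l+2)\C\otimes S\bigr)\oplus\bigl((l+2)\C\otimes S'\bigr)\longrightarrow(2l+4)R .
\end{align*}
Pull them back to $\widetilde X$, and put $\hat f=1\oplus(f\otimes1_{S'})$. Then
$$\nu\hat f\mu:V\oplus(2l+2)R\longrightarrow(2l+4)R$$
is a $G$-isomorphism over $\widetilde X$. As $2R_Y$ is stably trivial, so is $V_X$.

Suppose that $V_X\cong\pi^*E_2$. The pole $s=1$ is fixed by $G$, so it defines a section of $\pi$. The fibre of $V$ at this pole is $2R$, and restriction to the section gives $E_2\cong2R_Y$. Hence there is a $G$-isomorphism $\chi:2R\to V$ over $\widetilde X$. Consider
$$\alpha=\nu\hat f\mu\,(\chi\oplus1).$$
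It is an equivariant automorphism of $(2l+4)R$ over $\widetilde X$, so it is the pullback of an automorphism over $X$. By (D4) and (D1), $\deg\alpha$ is an even integer.

We compute the same number after forgetting the action. By Lemma~\ref{lem1} there is a trivialization $\phi:\C^4\to V$ over $S^4$. Since $L$ is now just $\C$, the composite $\nu\mu$ is defined, and
$$\alpha=\bigl(\nu\hat f\nu^{-1}\bigr)\circ\bigl(\nu\mu\,(\phi\oplus1)\bigr)\circ\bigl(\phi^{-1}\chi\oplus1\bigr).$$
By (D2), \eqref{SS}, and Lemma~\ref{lem2}(ii), the first factor has degree
$$\deg f\cdot\langle\ch S',[S^4]\rangle=\pm1.$$
The second factor is pulled back from $S^4$, so it has degree $0$. The third has degree $0$ by (D3), because $\phi^{-1}\chi$ is a map from a $9$-manifold to $GL_4(\C)$. Thus $\deg\alpha=\pm1$, a contradiction.
\end{proof}

\begin{proof}[The Proof of Theorem~\ref{main}]
The bundle $4R_Y$ is stably trivial and has rank $8$ over a $5$-manifold, so it is trivial. The equivariant map \eqref{symbol} descends to a Hermitian symbol on $T^*Y=W_Y$ which acts on $4R_Y$ and is linear in the covector. Let $A$ be the formally self-adjoint part of any differential operator with this principal symbol. By Lemma~\ref{lem1}, $A$ is elliptic. The symbol $i\xi_6+a(\xi)$ of $D=\p_t+A$ is then invertible for $(\xi,\xi_6)\ne0$.

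Over $Y\times\{0\}$ the bundle $V_+$ is $V_X$. Over $Y\times\{1\}$ it is the orthogonal complement of $V_X$ in the trivial bundle $\pi^*(4R_Y)$. Both are stably trivial by Lemma~\ref{lem3}, so $\p[D]=0$ by Remark~\ref{rem1}. The map $K_0(\p M)\to K_0(M)$ is onto, so $\p$ is injective by the exact sequence of the pair. This proves (i).

Let $\Pi_+$ and $\Pi_-$ be the spectral projections of $A$ for $[0,\infty)$ and $(-\infty,0)$. Put $\Pi=\Pi_+\oplus\Pi_-$ on $\p M=Y\sqcup Y$. It is a zeroth-order pseudo-differential operator whose principal symbol is the orthogonal projection onto $V_+$ (see \cite{APS}). Define
$$\mathcal K(u_0,u_1)(t)=e^{-tA}\Pi_+u_0+e^{(1-t)A}\Pi_-u_1 .$$
Expansion in eigensections of $A$ shows that $\mathcal K$ maps $\Pi H^{1/2}(\p M,E_0)$ isomorphically onto the kernel of $D$ in $H^1(M,E_0)$, and that $\gamma\mathcal K-\Pi$ is smoothing.

Suppose that \eqref{bvp} is Fredholm. Then $\Gamma$ restricted to $\ker D$ is Fredholm, and hence so is
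$$\Gamma\mathcal K:\Pi H^{1/2}(\p M,E_0)\longrightarrow H^{1/2}(\p M,E_2).$$
Moreover, $\Gamma\mathcal K$ is a zeroth-order pseudo-differential operator on $\p M$. For $\Gamma=B\circ\gamma$ it equals $B\Pi$ up to a smoothing operator. For $\Gamma=\gamma\circ B$, note that $\mathcal K$ agrees up to a smoothing operator with Calder\'on's Poisson operator composed with $\Pi$. The composite of the trace operator $\gamma\circ B$ with a Poisson operator is pseudo-differential by \cite{Bou}.

Let $Q=(1+A^2)^{1/4}$ on both copies of $Y$. It commutes with $\Pi$. Let $Q'$ be an invertible elliptic operator of order $1/2$ on $E_2$. Then $C=Q'\,\Gamma\mathcal K\,Q^{-1}$ has order zero, satisfies $C=C\Pi$, and is Fredholm from $\Pi L^2$ to $L^2$. Consequently $CC^*$ and $C^*C+1-\Pi$ are Fredholm on $L^2$, and are therefore elliptic. So on a sufficiently large cosphere bundle the symbol of $C$ maps $V_+$ isomorphically onto $\pi^*E_2$. Over $Y\times\{0\}$ this contradicts Lemma~\ref{lem3}, and (ii) follows.
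\end{proof}

\begin{proof}[The Proof of Theorem~\ref{second}]
Let $Y$ now be any component of $\p M$, and let $X=S^*Y$, a closed connected oriented $9$-manifold. Since $\dim Y$ is odd, $\pi:X\to Y$ has a section. Let $F$ be the restriction of $V_+$ to this section. By \eqref{stable}, $V_+$ is stably isomorphic to $\pi^*F$. Also, $V_+$ is a pullback from $Y$ if and only if $V_+\cong\pi^*F$.

The rank of $V_+$ is half that of $E_0$. By \cite[Lemma 2]{Gong}, the rank of $E_0$ is at least $8$ when $\dim M=6$ and $\p[D]=0$. If it exceeds $8$, then $V_+$ has rank at least $5$, and stably isomorphic bundles of such rank over $X$ are isomorphic. This is the argument of \cite{Gong}, and it gives the first assertion.

Let $V_+$ have rank $4$. The bundle $F$ is determined by its class in $K^0(Y)$, so it does not depend on the section. Choose an isomorphism $\psi:V_+\oplus j\C\to\pi^*F\oplus j\C$ with $j\geq1$. The bundle $\pi^*F\oplus j\C$ then has two $j$-frames, the standard one and the image under $\psi$ of the standard one. They are sections of a bundle whose fibre is homotopy equivalent to $U(4+j)/U(4)$. This space is $8$-connected and has $\pi_9=\Z$. So the two frames have a difference class
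$$d(\psi)\in H^9(X;\Z)=\Z,$$
which vanishes exactly when they are homotopic, and which is unchanged when $j$ is increased. Homotopic frames have isomorphic quotient bundles. Hence $V_+\cong\pi^*F$ if and only if $d(\psi)=0$ for some $\psi$.

Any two choices of $\psi$ differ, after increasing $j$, by an automorphism $\alpha$ of $\pi^*F\oplus j\C$. Define $d(\alpha)$ in the same way. Additivity of difference classes gives $d(\alpha\psi)=d(\alpha)+d(\psi)$. Thus the numbers $d(\alpha)$ form a subgroup $m_Y\Z$, and the numbers $d(\psi)$ form a coset of it, which we call $\theta_Y(D)$. By \eqref{SL}, $D$ has an elliptic boundary condition if and only if all these cosets are zero.

A generator of $H^9(U(4+j)/U(4);\Z)$ pulls back to $\pm x_9$ on $U(4+j)$. So for an automorphism of a trivial bundle, (D3) gives
\begin{equation}\label{24}
d(\alpha)=\pm24\deg\alpha .
\end{equation}
For general $F$, we apply this to an automorphism which is the identity outside a ball and represents a generator of $\pi_9(U(4+j))$. It follows that $m_Y$ divides $24$.

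Finally, consider the component $Y\times\{0\}$ in Theorem~\ref{main}. Here $F=2R_Y$ is stably trivial of rank $4$ over a $5$-manifold, hence trivial. Since $X$ is stably parallelizable, \eqref{24} and (D4) give $m_Y=24$. By Lemma~\ref{lem3}, $\theta_Y(D)\neq0$. On the double cover $\widetilde X$ the difference class is $2d(\psi)$. There $V$ is trivial, and \eqref{24} and (D4) apply again, so $2d(\psi)\in24\Z$. Hence $\theta_Y(D)=12$. Over $Y\times\{1\}$ the bundle $V_+$ is the pullback of $V_X$ under $\xi\mapsto-\xi$, so the same conclusion holds there.
\end{proof}

\begin{ex}
No operator of Dirac type could have served in Theorem~\ref{main}. Suppose that $\dim M=6$, that $E_0$ has rank $8$, that $\p[D]=0$, and that the tangential symbol is Hermitian with $a(\xi)^2=|\xi|^2$. Over a boundary component $Y$, the volume element splits the Clifford module $E_0$ into summands of ranks $4j$ and $8-4j$. The second Chern number of $V_+$ on a fibre of $\pi$ is $\pm(2j-2)$, so $j=1$ by \eqref{stable}. Therefore
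$$V_+=\Delta_+\oplus(\Delta_-\otimes\pi^*\ell),$$
where $\Delta$ is a spinor bundle on $Y$, the bundles $\Delta_\pm\subset\pi^*\Delta$ are the eigenbundles of Clifford multiplication, and $\ell$ is a line bundle. The module $K^0(S^*Y)$ is free over $K^0(Y)$ with basis $1,[\Delta_+]$, and the coefficient of $[\Delta_+]$ in $[V_+]$ is $1-[\ell]$. So \eqref{stable} forces $\ell$ to be trivial, and $V_+\cong\pi^*\Delta$.
\end{ex}

\begin{ex}
Let $D$ be as in Theorem~\ref{main}. The isomorphism class of $V_+$ is a homotopy invariant, so every operator homotopic to $D$ through first-order elliptic differential operators has $\p[D]=0$ and no elliptic boundary condition. In particular, the failure persists under small perturbations of the coefficients. On the other hand, $D\oplus D$ has an elliptic boundary condition by Theorem~\ref{second}. So does the lift of $D$ to the double cover $S^2\times S^3\times[0,1]$, by Lemma~\ref{lem1}.
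\end{ex}

\begin{ex}
The same manifold $M$ carries a $4\times4$ system of order two which shows the same phenomenon. With $\zeta=s+i\xi_6$, take an operator on $2R_Y$ with principal symbol
$$\sigma=\begin{pmatrix}pq&-\bar\zeta^{\,2}\\ \zeta^2&(pq)^*\end{pmatrix}.$$
It is elliptic, since $\sigma^*\sigma=r^4+|\zeta|^4$. Consider the ordinary differential system obtained by replacing $i\xi_6$ with $\p_t$. The substitution $u_2=(pq)(x)\,\tilde u_2$ turns it into
$$(s-\p_t)^2\tilde u_2=r^2u_1,\qquad(s+\p_t)^2u_1=-r^2\tilde u_2 .$$
The scalar solutions of this system which decay as $t\to+\infty$ form a rank $2$ bundle over the half circle $r^2+s^2=1$, $r\geq 0$. They have $\tilde u_2=0$ at $s=1$ and $u_1=0$ at $s=-1$. As in the proof of Lemma~\ref{lem1}, the $G$-bundle of decaying solutions over $S^4$ is therefore $2R_{pq}\cong V$. At the other end of $M$ we obtain a complement of this bundle in the space $4R$ of Cauchy data. By Lemma~\ref{lem3}, the Atiyah--Bott obstruction of the operator vanishes, but no boundary condition of any order satisfies the Shapiro--Lopatinskii condition.
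\end{ex}

\begin{thebibliography}{15}

\bibitem{AB} M. F. Atiyah and R. Bott, {\em The index problem for manifolds with boundary}, Differential Analysis (Bombay Colloq., 1964), Oxford Univ. Press, London, 1964, pp. 175--186.

\bibitem{AH} M. F. Atiyah and F. Hirzebruch, {\em Vector bundles and homogeneous spaces}, Proc. Sympos. Pure Math., vol. 3, Amer. Math. Soc., Providence, RI, 1961, pp. 7--38.

\bibitem{APS} M. F. Atiyah, V. K. Patodi, and I. M. Singer, {\em Spectral asymmetry and Riemannian geometry}. I, II, III, Math. Proc. Cambridge Philos. Soc. {\bf 77} (1975), 43--69; {\bf 78} (1975), 405--432; {\bf 79} (1976), 71--99.

\bibitem{BGS} L. Bandara, M. Goffeng, and H. Saratchandran, {\em Realisations of elliptic operators on compact manifolds with boundary}, arXiv:2104.01919.

\bibitem{BD} P. Baum and R. G. Douglas, {\em Index theory, bordism, and $K$-homology}, Operator Algebras and $K$-Theory, Contemp. Math., vol. 10, Amer. Math. Soc., Providence, RI, 1982, pp. 1--31.

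\bibitem{BDT} P. Baum, R. G. Douglas, and M. E. Taylor, {\em Cycles and relative cycles in analytic $K$-homology}, J. Differential Geom. {\bf 30} (1989), 761--804.

\bibitem{Bott} R. Bott, {\em The space of loops on a Lie group}, Michigan Math. J. {\bf 5} (1958), 35--61.

\bibitem{Bou} L. Boutet de Monvel, {\em Boundary problems for pseudo-differential operators}, Acta Math. {\bf 126} (1971), 11--51.

\bibitem{EL} A. Engel and M. Lyko, {\em Regular boundary conditions and analytic $K$-homology}, arXiv:2610.02899.

\bibitem{Fries} M. Fries, {\em Relative $K$-homology of higher-order differential operators}, arXiv:2308.01977.

\bibitem{Gong} G. Gong, {\em Relative $K$-cycles and elliptic boundary conditions}, Bull. Amer. Math. Soc. (N.S.) {\bf 28} (1993), 104--108.

\bibitem{HS} I. Hambleton and Y. Su, {\em On certain $5$-manifolds with fundamental group of order $2$}, arXiv:0903.5244.

\bibitem{Hor} L. H\"ormander, {\em The analysis of linear partial differential operators}. III, Springer, Berlin, 1985.

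\bibitem{SSS} A. Yu. Savin, B. Yu. Sternin, and B.-W. Schulze, {\em The homotopy classification and the index of boundary value problems for general elliptic operators}, arXiv:math/9911055.

\bibitem{Su} Y. Su, {\em Free involutions on $S^2\times S^3$}, arXiv:0907.2800.

\end{thebibliography}
\end{document}
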